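# The Plateau problem for polygons with several vertices at infinity

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a generic polygon of $\mathbb R^3$ with any number $k\ge1$ of vertices at infinity bounds infinitely many immersed minimal disks with a helicoidal end at each of these vertices. When $k\ne2$ and the directions of the sides are generic, the only restriction is a necessary one: the two sides adjacent to each vertex at infinity must be skew. Existence was known for $k=1$ (Desideri, completing Garnier) and for three straight lines (Daniel, completing Riemann).

We construct the Gauss map directly, as a spherical polygon whose sides make many turns. As the number of turns grows, the position of the boundary is governed by a linear problem for an abelian differential. We solve this problem and conclude by a degree argument.

**Keywords.** Minimal surfaces, Plateau problem, helicoidal ends, spherical polygons, Strebel differentials, quasiconformal maps.

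**Mathematics Subject Classification.** 53A10, 30F30, 30C62.

## Introduction

The purpose of this paper is to extend the solution of the Plateau problem for unbounded polygons from one vertex at infinity to arbitrarily many.

The problem goes back to Riemann [Ri], who studied minimal surfaces bounded by segments, rays and lines. For simple closed polygons it is settled by the theory of Douglas and Radó and the later exclusion of branch points (see [GL]). Garnier [Ga] proposed another route, through Fuchsian equations. Desideri [De] completed it and allowed one vertex to lie at infinity. Her theorem states that such a polygon, in generic position, bounds an immersed minimal disk with a helicoidal end at that vertex. Tomi [To] solved the problem for a large class of single unbounded curves.

Less is known when the boundary is disconnected. Daniel [Da] proved that three generic lines bound a minimal disk with three helicoidal ends, using hypergeometric functions. Some symmetric contours are treated in [LW] and [FM]. The new difficulty is that one must prescribe the relative positions of the boundary components as well as the lengths of the sides.

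As in [De], we first construct disks whose sides have the right directions, and then adjust the sides by a degree argument. As in [Ri], a disk is described by its Gauss map and its Hopf differential. We do not use isomonodromic deformations. Our spherical polygons are close to half-strip models of Strebel differentials [St], an idea familiar from the asymptotics of grafting [Gu]. The distortion estimate is a uniform version of the Teichmüller–Wittich–Belinskii theorem [LV]. The logarithmic rescaling of residues is in the spirit of the opening of nodes [Tr].

### Summary of the chapters

A *chain* is either an oriented straight line, or an oriented polygonal line made of a ray, finitely many segments (possibly none) and a second ray. In the second case it is *broken*. A *polygon with $k$ vertices at infinity* is a cyclic sequence of chains $P=(P_1,\dots,P_k)$. The chains may be knotted or linked, and may intersect.

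The $j$-th vertex at infinity joins the last side of $P_{j-1}$ to the first side of $P_j$. Let $n_j$ be a unit vector orthogonal to these two sides. We call $P$ *skew* if, for every $j$, they are not coplanar. The directions $D$ of the sides are *generic* if the following hold.

- **(G1)** No two sides are parallel, and no three have coplanar directions.
- **(G2)** The vectors $n_i,n_j,n_{j+1}$ are independent whenever $i\ne j,j+1$.
- **(G3)** If $k\ge2$, no bounded side of $P_j$ is orthogonal to $n_j\pm n_{j+1}$. If $k\ge3$ and all chains are broken, $n_j$ is not orthogonal to $n_{j-1}\pm n_{j+1}$.

For $k=1$, and for polygons made of straight lines, these conditions reduce to (G1), which is the hypothesis in the statement of Desideri's theorem. The polygons with directions $D$ form an open convex cone $\mathcal P_D$ in a vector space.

A *solution* for $P$ is a continuous map from a closed disk minus $k$ boundary points to $\mathbb R^3$ such that:

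- it parametrizes $P_1,\dots,P_k$ monotonically on the successive boundary arcs;
- it is a conformal minimal immersion up to the boundary, except at the finite vertices, where its angle is less than $2\pi$;
- it has a helicoidal end at each puncture.

**Theorem.** *Let $P$ be a polygon with $k\ge1$ vertices at infinity and generic directions $D$.*

1. *If $k\ne2$, then $P$ has a solution if and only if it is skew. In that case it has infinitely many noncongruent solutions.*
2. *If $k=2$, the same holds for every $P$ outside a finite union of hyperplanes of $\mathcal P_D$.*

**Corollary (Riemann's problem for lines).** *Take $k\ge3$ disjoint lines, no three of which have coplanar directions. For every cyclic order and all orientations, they bound infinitely many immersed minimal disks with $k$ helicoidal ends.*

Our ends wind many times around their axes, whereas the existence theorems of [De] and [Da] give ends of angle less than $\pi$. We do not prescribe the angles, and we do not claim embeddedness. Nor do we decide whether the genericity of $D$, or the exceptional hyperplanes for $k=2$, can be dispensed with.

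**Chapter 1. Minimal surfaces.** We recall the Weierstrass representation and compute its average over one turn of the Gauss map.

**Chapter 2. The forest associated with a chain.** We encode the oscillations of the height along a broken chain by a metric forest.

**Chapter 3. The flat model associated with a polygon.** We solve the linear problem that governs the relative positions of the chains.

**Chapter 4. Deformations of the model.** We insert the forests into the flat model as clusters of poles, and introduce the parameters of the degree argument.

**Chapter 5. The Gauss map.** We turn each model into an immersed minimal disk whose sides have directions $D$.

**Chapter 6. Positions of the sides.** We show that the boundary of this disk is close to the one predicted by the model, and we prove the theorem.

## Chapter 1. Minimal surfaces

Give $\mathbb S^2$ the complex structure of the stereographic projection. For $n\in\mathbb S^2$, let $g_n$ be a Möbius coordinate with a zero at $n$, a pole at $-n$, and modulus $1$ on the great circle $n^\perp$.

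Let $N$ be a nonconstant holomorphic map to $\mathbb S^2$, with stereographic projection $g$, and let $Q$ be a quadratic differential. Put
$$\Phi=\frac{Q}{i\,dg}\Big(\frac{1-g^2}{2},\ \frac{i(1+g^2)}{2},\ g\Big),\qquad X=\operatorname{Re}\int\Phi .\tag{1.1}$$
Then $X$ is a conformal minimal immersion with Gauss map $N$ wherever $Q$ and $dN$ vanish to the same order. The formula is equivariant under rotations, so for every $n$
$$\langle\Phi,n\rangle=\frac{iQ}{d\log(g_n\circ N)} .\tag{1.2}$$
If $Q$ is real along a boundary arc that $N$ maps into $u^\perp$, then (1.2), applied to all $n\perp u$, shows that $X$ maps the arc into a line of direction $u$.

Suppose two such arcs meet at a point $w=0$, where $g_n\circ N$ is a constant multiple of $w^\alpha$ and $Q$ has order $e$. Then $|\Phi|\asymp|w|^{e+1-\alpha}|dw|$.

- If $e+2>\alpha$, then $X$ has a finite vertex of angle $(e+2-\alpha)\pi$.
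- If $e=-2$, then $\langle X,n\rangle=\mu\arg w+\text{const}+O(w)$ with $\mu\neq0$, and the projection of $X$ on $n^\perp$ behaves like $w^{-\alpha}$. This is a *helicoidal end* of angle $\alpha\pi$ (compare [Da, §2.2]).

The two sides of a helicoidal end lie in distinct parallel planes. This proves the "only if" part of the theorem.

**Lemma 1.1.** *Let $\gamma$ be a Möbius coordinate with a zero at $n$ and a pole at $n'$, and write $\gamma\circ N=e^{i\xi}$. Then*
$$\Phi=\big(\nu+\nu_+e^{i\xi}+\nu_-e^{-i\xi}\big)\frac{Q}{d\xi},\qquad \nu=\nu(n,n')=\frac{n-n'+i\,n\times n'}{1-\langle n,n'\rangle},$$
*where $\nu_\pm$ are constant vectors. If $n'$ is the mirror image of $n$ in $u^\perp$, then $\operatorname{Re}\nu=u/\langle u,n\rangle$.*

*Proof.* After a rotation, $n$ and $n'$ correspond to $g=0$ and $g=1/s$ with $s\ge0$. We may take $g=e^{i\xi}/(1+se^{i\xi})$. Substitution in (1.1) gives the constant term $-(s,is,1)$, which equals $\nu$. The last assertion follows from $n'=n-2\langle n,u\rangle u$ for a unit vector $u$. ∎

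## Chapter 2. The forest associated with a chain

From now on $P$ is skew and $D$ is generic. The signs of the $n_j$ will be chosen in Chapter 3. Let $a_j$ be the value of $\langle\cdot,n_j\rangle$ on the first side of $P_j$, and $b_j$ the value of $\langle\cdot,n_{j+1}\rangle$ on its last side. Skewness means that the numbers $p_j=b_{j-1}-a_j$ are nonzero.

### 2.1 Profiles

Let $k\ge2$ and put $\kappa_j(y)=\langle y,n_j+n_{j+1}\rangle-a_j-b_j$. Suppose $P_j$ is broken, and let $A$ be an interior point of one of its sides with $c=\kappa_j(A)\ne0$. On the smallest arc of $P_j$ containing $A$ and all the vertices, define
$$\eta(y)=\langle y,n_j\rangle-a_j\ \text{ before }A,\qquad \eta(y)=c-\big(\langle y,n_{j+1}\rangle-b_j\big)\ \text{ after }A .$$
This *profile* is continuous and goes from $0$ to $c$. By (G1), it is strictly monotone on each segment into which $A$ and the vertices divide the arc.

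We call $A$ the *mark* and also denote it by $*$. The mark is an endpoint, an interior extremum of $\eta$, or neither. In the last case we call it *monotone*. It then lies on a bounded side whose direction $u$ satisfies $\langle u,n_j\rangle\langle u,n_{j+1}\rangle<0$.

For $k=1$, take $\eta=\langle\cdot,n_1\rangle-a_1$ between the first and last vertices, so that $c=p_1$, and mark the first vertex.

### 2.2 Forests

Let $h$ be a function on $[0,\pi]$ going from $0$ to $c$, whose derivative $F$ does not vanish. A *forest* over $h$ consists of finitely many finite metric trees, rooted at distinct points $\vartheta_v\in[0,\pi]$. The terminal vertices are called *poles*, and the other vertices *nodes*. We write $\beta$ for the distance to the root, and $y\wedge y'$ for the last common point of the paths from the root to $y$ and $y'$. If $y,y'$ are not in the same tree, we set $\beta(y\wedge y')=0$.

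Each pole $i$ carries a real *residue* $r_i$. For a vertex $w$, let $r_w$ be the sum of the residues at or below $w$. The children $w$ of a node $v$ carry distinct real positions $Y_w$, and we put
$$F_v(Y)=\sum_w\frac{r_w}{Y-Y_w}.$$
If $v$ is a root, we add the constant $F(\vartheta_v)$. If moreover $\vartheta_v=0$ (resp. $\pi$), we require $Y_w>0$ (resp. $Y_w<0$) and add the mirror terms $-r_w/(Y+Y_w)$. We always require that $r_w\ne0$ for all vertices other than roots, and that **no $F_v$ has a real zero**.

The *height* is $H=h$ on $[0,\pi]$ and, on the tree rooted at $v$,
$$H(y)=h(\vartheta_v)-\sum_i r_i\,\beta(i\wedge y).\tag{2.1}$$
The *contour* runs along $[0,\pi]$ and goes around each tree, visiting children in increasing order of $Y_w$. When it passes through a node $v$, the height varies with the sign of $F_v$ on the corresponding real interval. Thus the interior extrema of $H$ along the contour are exactly the poles. The *foot* of a point of the contour is the root of its tree, or the point itself if it lies in $[0,\pi]$.

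**Proposition 2.1.** *Up to reparametrization, every marked profile is the height along the contour of a forest over $h$ such that*
$$\beta(i)+\beta(i\wedge *)=1\quad\text{for every pole }i.\tag{2.2}$$
*The height of each node is a convex combination of $0$, $c$, the extremal values of $\eta$, and $\eta(*)$, with weight at most $1/3$ on the last term. The weights do not depend on $h$, and belong to a finite set depending only on the number of extrema.*

*Proof.* We use induction on the number of interior extrema, for arbitrary piecewise strictly monotone functions. If there is none, take the empty forest. Otherwise choose a maximal interval of monotonicity with least variation, preferring an interior one in case of a tie.

*First case: the interval is interior.* Say that $\eta$ decreases on it from $H^+$ to $H^-$. Both neighbouring intervals cover $[H^-,H^+]$. For $H_0\in(H^-,H^+)$, delete the arc between their two points of height $H_0$. Take $H_0=(H^++H^-)/2$, unless the deleted arc contains the mark. In that event take
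$$H_0=\tfrac13\big(H^++H^-+\eta(*)\big).$$
The new deleted arc still contains the mark, and we move the mark to the junction.

Apply the induction hypothesis to the reduced profile. Make the junction a node $v$, subdividing an edge or adding a root if necessary. It is not a pole, so $B=\beta(v)+\beta(v\wedge*)<1$. Attach to $v$ two poles with residues $-r$ and $r$, by edges of lengths $|H^\pm-H_0|/r$, and restore the mark. Condition (2.2) is unchanged for the old poles. For the new ones it reads
$$|H^\pm-H_0|+d_\pm=r(1-B),$$
where $d_\pm=\max(0,\pm(\eta(*)-H_0))$ if the mark was deleted, and $d_\pm=0$ otherwise. By the choice of $H_0$ the two left sides agree. This determines $r>0$.

Give the new poles positions $Y_1<Y_2$ in the interval corresponding to the junction, on which $F_v>0$. This adds to $F_v$ the term
$$\frac{r(Y_2-Y_1)}{(Y-Y_1)(Y-Y_2)} .$$
It is positive outside $[Y_1,Y_2]$ and at most $-4r/(Y_2-Y_1)$ inside. Away from a fixed neighbourhood of that interval it is $O\big((Y_2-Y_1)/(1+Y^2)\big)$, while $(1+|Y|)|F_v|$ is bounded below. So no real zero appears if $Y_2-Y_1$ is small. The other node functions do not change.

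*Second case: the interval is the first one* (the last one is symmetric). Say that $\eta$ increases on it from $0$ to $H^+$. The next interval has strictly larger variation, by the tie rule and because $c\neq0$. Delete the arc up to the first return to $0$, moving the mark to the initial point if it is deleted. Apply the induction hypothesis.

Attach to a root at $0$ a pole of residue $-r$, by an edge of length $H^+/r$, and restore the mark. Condition (2.2) determines $r>0$. If the position of the pole is $Y_0$, the new term in $F_v$ is $-2rY_0/(Y^2-Y_0^2)$. Since $F_v(0)<0$, it creates no real zero for small $Y_0>0$.

The assertion on heights follows from the two formulas for $H_0$. ∎

**Lemma 2.2.** *Fix a side of $P_j$ on which $\kappa_j$ is not constant, and let the mark be its point with $\kappa_j=c$.*

1. *Except for finitely many $c$, given by linear forms in the side lengths of $P_j$, a monotone mark is not a node and satisfies $\eta(*)\neq c/2$.*
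2. *Suppose the mark is defined for all small $c$ of a given sign. For small such $c$, the ratio of the height of the foot of the mark to $c$ is constant, and a monotone mark is interior to an edge of the forest.*

*Proof.* The values of $\eta$ at the vertices of $P_j$ are affine in $c$, with slope $0$ or $1$. For a monotone mark, the slope of $\eta(*)$ is $\langle u,n_j\rangle/\langle u,n_j+n_{j+1}\rangle\notin[0,1]$. Hence $\eta(*)$ equals a given convex combination of those values for at most one $c$. This gives (1). It also shows that $\eta(*)$ is not between $0$ and $c$ when $c$ is small.

The construction of the forest uses finitely many comparisons of affine functions of $c$, whose outcomes are constant for small $c$. So the height of the foot is affine in $c$. As it lies between $0$ and $c$, it is linear. ∎

## Chapter 3. The flat model associated with a polygon

### 3.1 Flat models

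Let $k\geq2$. Take a planar metric tree with leaves $l_1,\dots,l_k$ and trivalent inner vertices, and segments $I_j',I_j''$ of nonnegative lengths. The *cell* $S_j$ is a vertical half-strip in $\{\operatorname{Im}\zeta\ge0\}$. Its base consists, from left to right, of $I_j'$, the path from $l_j$ to $l_{j-1}$, and $I''_{j-1}$.

Gluing the cells along the tree gives a disk $M$ with boundary punctures $e_1,\dots,e_k$, which we call a *flat model*. From $e_j$ to $e_{j+1}$, the boundary runs down the left side of $S_j$, along the *slit* $I_j=I_j'\cup I_j''$, and up the right side of $S_{j+1}$. A slit is *open* if it has positive length, and *closed* otherwise. The union of the tree and the slits is the *graph*. For $k=1$, the model is a single cell whose base is a slit.

Uniformize $M$ by the upper half-plane, with coordinate $z$. Then $q=d\zeta^2$ is a real rational quadratic differential. It has double poles at the $e_j$, and simple zeros at the inner vertices and their conjugates. Along an open slit $[z',z'']$ it is a positive multiple of
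$$\frac{(z-l_j)^2\,dz^2}{(z-z')(z''-z)},\tag{3.1}$$
the factor $(z-l_j)^2$ being absent if $k=1$. There we use the coordinate $\vartheta\in[0,\pi]$ given by $2z=z'+z''-(z''-z')\cos\vartheta$.

We use the standard fact that $q$ depends continuously on the lengths, also when some of them tend to $0$, and analytically while they are positive [St].

### 3.2 The linear problem

A real rational quadratic differential $Q$ is *admissible* if $\omega=Q/\sqrt q$ is holomorphic on the Riemann surface of $\sqrt q$, apart from at most simple poles over the $e_j$. With $s$ open slits, these differentials form a space of dimension $2k+s-3$.

On $S_j$ put $\omega_j=Q/d\zeta$. Along an edge between $S_i$ and $S_j$ we have $\omega_j=-\omega_i$. A *skeleton* is a map $x$ from the tree to $\mathbb R^3$ satisfying, along such an edge,
$$dx=\operatorname{Re}\big(\nu(n_i,n_j)\,\omega_i\big).\tag{3.2}$$
Since $\langle dx,n_j\rangle=\operatorname{Re}\omega_j$, the function $\langle x,n_j\rangle$ extends to $S_j$ as a harmonic function $h_j$ with $dh_j=\operatorname{Re}\omega_j$. It is constant on each vertical side.

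For each open slit, let $\Lambda_j$ be a given line on which $\kappa_j$ is not constant. Consider the following square linear system in $(Q,x)$.

- **(a)** $h_j=a_j$ on the left side of $S_j$, and $h_j=b_{j-1}$ on its right side.
- **(b)** $x(l_j)\in\Lambda_j+\mathbb R(n_j-n_{j+1})$ for each open slit.

At a closed slit, (a) says that $x(l_j)$ lies on the line
$$\mathcal L_j=\{y:\langle y,n_j\rangle=a_j,\ \langle y,n_{j+1}\rangle=b_j\},$$
which is $P_j$ itself when $P_j$ is straight.

At an open slit, put $c_j=\kappa_j(x(l_j))$, and let $A_j$ be the point of $\Lambda_j$ where $\kappa_j=c_j$. The function $h=h_j-a_j$ continues harmonically to $S_{j+1}$ as $c_j-(h_{j+1}-b_j)$. Along the slit it therefore goes from $0$ to $c_j$. Near the slit we write $\omega=F(\vartheta)\,d\vartheta$ for the continuation of $\omega_j$. The function $F$ is real analytic, and even about $0$ and $\pi$.

The model is *regular* if (a)–(b) has a unique solution, $Q$ does not vanish at the inner vertices, and $F$ does not vanish on any open slit. For $k=1$ we simply take $\omega=p_1\,d\vartheta/\pi$.

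### 3.3 Regular models

In the proofs below, a length $\sigma$ tends to $0$. We choose coordinates on the admissible differentials in which the system (a)–(b) converges, and we check that the limit system is invertible.

**Lemma 3.1.** *For three ends with independent normals, there is a regular model with closed slits such that each $x(l_j)$ avoids a given point.*

*Proof.* The numbers $p_j$ prescribe the residues of $\omega$, hence $Q$. The $a_j$ then fix the constant of integration in $x$. If $Q$ vanishes at the inner vertex $v$, it is a multiple of $q$, and the $p_j$ are proportional to the widths of the cells. This fails for generic lengths.

The point $x(v)$ is fixed by the equations $\kappa_j(x(v))=0$. The three numbers $\operatorname{Re}\int\omega$, taken along the edges, are also fixed, since their pairwise sums are the $p_j$. Given $l_j$, one of the two other edges thus has $\operatorname{Re}\int\omega\ne0$.

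Let this edge shrink. Then $v$ and $\bar v$ merge into a simple pole of $\omega$ with nonzero imaginary residue. By (3.2), $x(l_j)\to\infty$. So $x(l_j)$ is a nonconstant analytic function of the lengths. ∎

**Lemma 3.2.** *Let a regular model have a closed slit between $S_i$ and $S_j$. Insert there a new end, with $p\neq0$ and with a normal $n$ independent of $n_i,n_j$. Then the new data have a regular model with two new closed slits, at which $x$ avoids two given points. Elsewhere its solution is as close as we wish to the old one.*

*Proof.* Turn the leaf into an inner vertex $v$ by adding two edges of lengths $\sigma(1\pm\cos\varphi)$, where $0<\varphi<\pi$. Put the new end at $z=0$. Near it, $q$ is a negative multiple of $(z-v)(z-\bar v)z^{-2}dz^2$. Computing the two lengths by residues gives $|v|\asymp\sigma$ and $v/|v|\to e^{i\varphi}$.

The admissible forms are locally
$$\omega=i\,\frac{z^2\phi(z)+rz+\mu|v|}{z\sqrt{(z-v)(z-\bar v)}}\,dz ,$$
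with $\phi$ real analytic and $r,\mu$ real. Put $r=r'/|\log\sigma|$. The coordinates are $r'$, $\mu$ and an admissible differential of the old model, to which $Q$ converges away from $0$.

In the limit the old equations are unchanged. The point $x(v)$ is the old position of the leaf, plus $\pm r'\operatorname{Im}\nu(n_i,n_j)$, plus a term linear in $\mu$. The two new equations (a) determine first $\mu=\pm p/\pi$, and then $r'$, because $\langle n_i\times n_j,n\rangle\neq0$. At $v$ the numerator is $|v|(\mu+o(1))\neq0$. So the model is regular for small $\sigma$.

The limit of $x(v)$ does not depend on $\varphi$, since its components along $n_i+n_j$, $n_i+n$ and $n_j+n$ are prescribed. On the new edges, with $w=|v|/z$, the form $\omega$ tends to
$$\pm i\mu\,dw/\sqrt{1-2w\cos\varphi+w^2}.$$
When $\varphi$ tends to $0$ or $\pi$, the imaginary part of its integral along the longer edge diverges. Hence the limit positions of both new leaves are nonconstant analytic functions of $\varphi$. A generic $\varphi$ will do. ∎

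**Lemma 3.3.** *Consider some closed slits of a regular model. For each of them, let $\Lambda_j$ pass through a point $A_j^0$ with $\kappa_j(A_j^0)=0$, whose orthogonal projection on $\mathcal L_j$ is not $x(l_j)$. Open these slits, with $|I_j'|=\theta_j\sigma$ and $|I_j''|=(1-\theta_j)\sigma$. For small $\sigma$, the new model is regular for all $\theta_j\in[0,1]$. Moreover $c_j|\log\sigma|$ converges uniformly to a nonzero limit, independent of the direction of $\Lambda_j$.*

*Proof.* By (3.1), $z''-z'\asymp\sigma$. Near the slit,
$$\omega=\frac{r+(z-l_j)\phi(z)}{\sqrt{(z-z')(z''-z)}}\,dz .$$
Put $r=r'/|\log\sigma|$. Then $F=r+O(\sigma)$ and $c_j=\pi r+O(\sigma)$.

In the limit the old equations are unchanged, and $x(l_j)$ is displaced along $\mathcal L_j$ by $\pm r'\operatorname{Im}\nu(n_j,n_{j+1})$. The plane in (b) cuts $\mathcal L_j$ transversally at the projection of $A_j^0$. This determines $r'$, and $r'\neq0$. ∎

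A parity obstruction will force us to use one more starting model.

**Lemma 3.4.** *Suppose $k\ge2$ and all chains are broken. Suppose also that the last ray of $P_1$ and the first ray of $P_k$ go to infinity on the same side of $n_1^\perp$, and let $\Lambda_1,\Lambda_k$ be their lines. Keep only the ends $k,1,2$.*

*After possibly changing the sign of $n_1$, and then of all the $n_j$, there is a regular model in which $I_1,I_k$ are open and contained in $S_1$, and $A_1,A_k$ are interior to these rays. If $k\ge3$, the third slit is closed, and $x$ avoids a given point there.*

*Proof.* *Step 1: reduction to one equation.* If $k\ge3$, let the third edge shrink. The inner vertex $v$ tends to a boundary point $v_0$, near which
$$\omega=i\,\frac{r+(z-\operatorname{Re}v)\phi(z)}{\sqrt{(z-v)(z-\bar v)}}\,dz,\qquad r=\frac{r'}{|\log\operatorname{Im}v|}.\tag{3.3}$$
In the limit $\omega$ is regular at $v_0$, and $r'$ adds opposite amounts $\pm ir'$ to the integrals of $\omega_1$ along the two remaining edges.

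Map this limit model, or the model itself if $k=2$, onto a rectangle $[0,\pi]\times[0,T]$ whose vertical sides are the slits. The end $e_1$ lies on the bottom and the other ends lie on the top. Call their abscissae $\xi_j$.

The function $h_1$ continues harmonically to the rectangle, with zero normal derivative on the vertical sides. It is piecewise constant on the horizontal sides, with jumps $\pm p_j$. Its values on the bottom are prescribed. Its values on the top differ by fixed constants from the unknown $H=\langle x(l_1),n_1\rangle$.

The points $x(l_1)=A_1$, $x(v_0)$ and $x(l_k)=A_k$ lie on fixed lines, so they are affine functions of $H$. What remains of (3.2) prescribes $\operatorname{Im}\int\omega_1$ along each edge. If $k\ge3$, one of these two equations determines $r'$. Their sum prescribes the flux of $h_1$ from bottom to top. This flux is $\pi/T$ times the difference of the mean values on the top and on the bottom. The system thus reduces to
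$$(CT-1)H=\Psi,\qquad \Psi=C'+C''T+\frac1\pi\sum\pm p_j\xi_j ,\tag{3.4}$$
with constants $C,C',C''$ independent of the model.

*Step 2: the sign of $C$.* Let $U,V,U'$ be the vectors of $n_1$-component $1$ that are parallel to $\Lambda_1$, $n_2\times n_k$ and $\Lambda_k$. For $k=2$, take $V=U'$. By (3.2), up to a universal nonzero factor,
$$C=\frac{\langle U-V,n_1\times n_2\rangle}{1+\langle n_1,n_2\rangle}+\frac{\langle V-U',n_1\times n_k\rangle}{1+\langle n_1,n_k\rangle}.$$
The vector $U-V$ is parallel to $n_1\times n_2$, and is nonzero by (G1). So $C\neq0$ if $k=2$.

Let $k\geq3$. Changing the sign of $n_1$ preserves both numerators. If $C$ vanished for both signs, we would have $\langle n_1,n_2\rangle=\langle n_1,n_k\rangle$, contrary to (G3).

In both cases, changing all the signs turns $C$ into $-C$. We may therefore assume $C>0$.

*Step 3: models with two cells.* Fix $T$. Let $G_1,G_2$ be the Green functions of the rectangle with poles at $e_1,e_2$, with Dirichlet conditions on the vertical sides and Neumann conditions on the others. By reflection, the ratio of the normal derivatives of $G_j$ at the two upper corners is
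$$\varrho_j=\frac{\sum_y(\cosh y-\cos\xi_j)^{-1}}{\sum_y(\cosh y+\cos\xi_j)^{-1}},$$
where $y$ runs over $T+2T\mathbb Z$ for $j=1$, and over $2T\mathbb Z$ for $j=2$.

The function $\varrho_1$ is positive and analytic in $\cos\xi_1\in[-1,1]$. The function $\varrho_2$ increases from $0$ to $\infty$ in $\cos\xi_2\in(-1,1)$, with positive derivative. So the equation $\varrho_1=\varrho_2$ defines $\xi_2$ as an analytic function of $\cos\xi_1\in[-1,1]$.

For these values, some $G=G_1-\alpha G_2$ with $\alpha>0$ is critical at both upper corners. Counting zeros and poles shows that $q=-4(\partial G)^2$ has no other zero. By the maximum principle, $G$ has exactly two nodal domains. They are thus separated by an arc joining the upper corners, and $q$ is a model of the required type.

Since $d\xi_2/d\xi_1\to0$ as $\xi_1\to0$, and $p_1\ne0$, the function $\Psi$ is not constant on this family.

*Step 4.* Take a compact path of such models along which $T$ crosses $1/C$ and $\Psi\neq0$. If $k\ge3$, compute $\Psi$ with $e_k$ at the corner, and then give $S_k$ a small positive width. Both properties persist.

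By (3.4), $H$ takes arbitrarily large values of both signs along the path. For large $H$ of the appropriate sign, $A_1$ and $A_k$ lie on the rays, and $x(v_0)$ is far away. Moreover, near the slits and near $v_0$, $h_1/H$ is $C^1$-close to the ordinate divided by $T$. So $F\ne0$ on the slits. Also $\phi(v_0)\ne0$, so the numerator of (3.3) has nonzero imaginary part at $v$ when the third edge is short. ∎

### 3.4 The choice of the model

Let $u_j^-$ and $u_j^+$ be the first and last directions of a broken chain. Put
$$\iota_j^-=\operatorname{sgn}\langle u_j^-,n_{j+1}\rangle,\qquad \iota_j^+=\operatorname{sgn}\langle u_j^+,n_j\rangle .$$
If $\iota_j^-=\iota_j^+$, then $\kappa_j$ takes all real values on $P_j$, and we say that $P_j$ is *crossing*. Choosing the signs of the normals one after the other, we can make all broken chains crossing, unless all chains are broken and $\prod_j\iota_j^-\iota_j^+=-1$.

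In this *odd case*, $\iota_{j-1}^-\iota_j^+=-1$ for some $j$, say $j=1$. This is the hypothesis of Lemma 3.4. We then make $P_2,\dots,P_{k-1}$ crossing, a property preserved by the sign changes in that lemma.

**Proposition 3.5.** *Suppose $k\ge3$, or $k=2$ and the case is odd. There is a regular model whose open slits correspond to the broken chains, such that for each of them:*

- *$A_j$ is interior to a side of $P_j$ carried by $\Lambda_j$;*
- *in the forest of the profile marked at $A_j$, the foot of the mark is $l_j$;*
- *a monotone mark is interior to an edge of the forest.*

*Proof.* Start from the ends $k,1,2$, using Lemma 3.4 in the odd case and Lemma 3.1 otherwise. Insert the ends $3,\dots,k-1$ in turn by Lemma 3.2 and (G2).

Each broken chain whose slit is still closed is crossing. By (G1) and (G3), $\kappa_j$ is strictly monotone on each of its sides, so it changes sign at some point $A_j^0$. The lemmas allow us to keep $x(l_j)$ different from the projection of $A_j^0$. Open these slits by Lemma 3.3. Take for $\Lambda_j$ the line of the side at $A_j^0$ on which $\kappa_j$ takes the sign of $c_j$.

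As $c_j$ is small, Lemma 2.2(2) applies. It remains to give each ratio $h(l_j)/c_j$ a prescribed value in $[0,1]$. This ratio is continuous in the $\theta$'s, equals $0$ for $\theta_j=0$, and equals $1$ for $\theta_j=1$. The Poincaré–Miranda theorem gives the required $\theta$'s.

For the two slits of Lemma 3.4, the mark is already the endpoint $l_j$. ∎

**The remaining case $k=2$.** Two skew lines bound infinitely many pieces of helicoids. So let $P_1$ be broken, and let all broken chains be crossing. We exclude the hyperplane $p_1=p_2$. The tree is a single edge, and (a) gives $c_1-c_2=p_1-p_2$.

If $P_2$ is straight, open only $I_1$, with length $\sigma$. Then (a) determines $Q$, condition (b) fixes the last constant in $x$, and $c_1=p_1-p_2$. We exclude the polygons for which this number is the value of $\kappa_1$ at a vertex, or is exceptional in Lemma 2.2(1). They lie in finitely many hyperplanes, since translating $P_2$ changes $c_1$.

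If $P_2$ is broken, give the slits lengths $\sigma^\alpha$ and $\sigma^{1-\alpha}$, with $0<\alpha<1$. By the computation of Lemma 3.3, the integral of $\omega$ along the edge has imaginary part
$$\pm\tfrac1\pi\big(\alpha c_1+(1-\alpha)c_2\big)|\log\sigma|+O(1).$$
In the limit, the two conditions (b) fix the last constant in $x$ and give $\alpha c_1+(1-\alpha)c_2=0$. Thus
$$(c_1,c_2)\to(p_1-p_2)(1-\alpha,-\alpha).$$
Choose $\alpha$ so that neither limit is a value at a vertex or is exceptional.

In both cases, take for $\Lambda_j$ the line of a side on which $\kappa_j$ attains the limit of $c_j$. As $\sigma\to0$, we have $h\to c_j\vartheta/\pi$ in $C^1$ on the slit, and the zeros of $Q$ off the slits stay away from them. So the model is regular.

By (3.1), the ratio $|I_j'|/|I_j''|$ becomes a strictly increasing function of $\vartheta(l_j)$. It goes from $0$ to $\infty$ and equals $1$ at $\pi/2$. We build the forests over the limit functions $c_j\vartheta/\pi$, and choose the ratios so that $l_j$ tends to the foot of the mark. If this foot is a root, we place that root at $l_j$.

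## Chapter 4. Deformations of the model

### 4.1 The parameters

To *unzip* the model at $l_j$ by a real amount is to add this amount to $|I_j'|$ and $|I_j''|$, and to subtract it from the adjacent edge. The cells do not change.

Let $J$ be the set of indices whose mark is monotone. The parameter is
$$t=(P',s)\in\mathcal B=\mathcal U\times\prod_{j\in J}[-s_j^0,s_j^0],$$
where $\mathcal U$ is a small closed ball around $P$ in $\mathcal P_D$. The number $s_j$ acts as follows.

- If the mark is on an edge of the forest, lengthen the part of this edge above the mark by $s_j/2$, and shorten the part below by $s_j$. This preserves (2.2).
- If the mark is on $[0,\pi]$, which happens only for $k=2$, unzip by $s_j|I_j|$. The roots keep their places in the cells. The positions $Y_w$ are rescaled by the resulting change of $d\vartheta/d\zeta$.

Now solve (a)–(b) for $P'$. This gives functions $h$, marks $A_j$ and profiles $\eta$. Choose the residues so that the heights (2.1) of the poles are the extremal values of $\eta$. They are uniquely determined, because
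$$\sum_{i,i'}r_ir_{i'}\,\beta(i\wedge i')=\sum_w r_w^2\cdot(\text{length of the edge above }w)$$
is positive definite. For $j\in J$, put $\delta_j(t)=H(*)-\eta(*)$.

**Lemma 4.1.** *We can arrange that $\delta_j$ has opposite nonzero signs on the faces $s_j=\pm s_j^0$, while all the data vary as little as we wish over $\mathcal B$.*

*Proof.* Suppose the mark is on an edge. Regard lengths as resistances and $H$ as a potential, prescribed at the root and at the poles. Replace the two subtrees on either side of the mark by equivalent sources. For $P'=P$ this gives
$$H(*)=V_1+(V_2-V_1)\frac{R_1+s_j/2}{R_1+R_2-s_j/2},$$
with constants $R_1,R_2>0$. Here $V_1\ne V_2$, because the current $r_w$ is nonzero. So $\delta_j$ changes sign at $s_j=0$.

Suppose the mark is on $[0,\pi]$, and consider the limit $\sigma=0$ of §3.4, in which the two slits are independent. Since $\eta(*)\ne c_j/2$, we have $|I_j'|\ne|I_j''|$. Unzipping therefore moves $\vartheta(l_j)$ strictly monotonically, and $\delta_j$ again changes sign at $0$.

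Choose the $s_j^0$ small, and then $\mathcal U$ small. In the remaining case $k=2$, finally fix $\sigma$ small. ∎

### 4.2 Inserting the forests

Let $m$ be large and put $\varepsilon=1/\log m$. All estimates from now on are uniform in $t\in\mathcal B$. We normalize $z$ by three fixed points of the vertical sides, away from the zeros of $Q$.

For $s=0$, place the vertices of each forest on its slit by the rule
$$\vartheta_w=\vartheta_v+\varepsilon\,m^{-\beta(v)}\,Y_w\qquad(w\text{ a child of }v).\tag{4.1}$$
If the mark is a pole $i$, put $\vartheta_*=\vartheta_i$. If it is on the edge above $w$, put $\vartheta_*=\vartheta_w\pm\varepsilon m^{-\beta(*)}$, according to its side on the contour.

In these two cases we make $\vartheta_*$ coincide with the leaf. If the foot is interior to the slit, translate the whole cluster by $O(\varepsilon)$. If the foot is an endpoint, give the missing part of the slit a length $\text{const}\cdot\varepsilon^3$. By (3.1), a suitable constant moves the leaf to $\vartheta_*+o(\varepsilon)$. Then translate the branch containing the mark by $o(\varepsilon)$.

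For $s\neq0$, **the poles keep their places in the cells**, and we only unzip. For a mark on $[0,\pi]$, we unzip as in §4.1. For a mark on the edge above $w$, we unzip so that the flat distance from the leaf to $\vartheta_w$ is multiplied by $m^{-s_j}$.

By (3.1), flat distance from the leaf is quadratic in $\vartheta$ at this scale. So the $\vartheta$-distance from the leaf to the cluster below $w$ is multiplied by $m^{-s_j/2}$, and distances inside that cluster by $m^{s_j/2}$, up to factors $1+o(1)$. The other distances between poles, leaf and endpoints change by factors $1+o(1)$. Hence (4.1) holds for the modified forest, with errors $o(1)$ in the $Y_w$.

The resulting flat models converge to those of §4.1. Let $(Q,x)$ solve (a)–(b) on them, and let $z_i$ be the poles of all the forests. Put
$$R(z)=1+\sum_i\frac{\varepsilon\,r_i}{(\omega/dz)(z_i)\,(z-z_i)},\qquad Q_m=mRQ .$$
From now on, **multiply the flat metric and the coordinates $\zeta$ by $m$**. Then $\omega_m=Q_m/d\zeta=R\omega$. Let $h_m$ be the primitive of $\operatorname{Re}\omega_m$ near a slit that vanishes at its first endpoint.

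The vertices of $P'_j$ that are endpoints or extrema of the profile correspond to endpoints of the slit or to poles. We call the other vertices *sliding*. We place each of them, in the appropriate interval between poles, at the point where $h_m$ equals its value of $\eta$. On the edge ending at each monotone leaf, we also fix a *switch point*, away from the zeros of $Q$.

The *special points* are the inner vertices of the tree, the endpoints and leaves of open slits, the poles, the sliding vertices and the switch points. Let $d$ be the flat distance to this set.

Finally, define $x_m$ on the graph by $dx_m=\operatorname{Re}(\nu\omega_m)$, omitting the unit balls around the poles. On the tree, $\nu$ is as in (3.2). On a part of a slit that lies in $S_j$ and corresponds to a side of direction $u$, take $\nu=\nu(n_j,n')$, where $n'$ is the mirror image of $n_j$ in $u^\perp$. We normalize $x_m=x$ at a fixed point of the tree. If $k=1$, we normalize at the first vertex of $P'$.

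**Proposition 4.2.** *For large $m$ the sliding vertices are well defined, and the following hold as $m\to\infty$.*

1. *The mutual distances of the special points tend to infinity.*
2. *Off the slits, the zeros of $Q_m$ lie in $\bigcup\frac14\Delta$, for a bounded number of flat disks $\Delta$. These disks are independent of $t$, and their radii tend to infinity. The disks $10\Delta$ are disjoint, avoid the slits and the special points, and meet the tree or $\partial M$ only if centred on it.*
3. *Where $d\ge1$, on the disks $\Delta$ and at bounded distance from the graph,*
$$|\omega_m/d\zeta|\le C\lambda,\qquad\lambda=\varepsilon\,d^{-1}+m^{-1/3}d^{-2/3}.$$
4. *If $\delta(t)=0$, then at each vertex $x_m$ tends to the corresponding vertex of $P'$, and at the leaf of each closed slit it tends to a point of the corresponding line of $P'$.*

Note that $\sup_{d\ge1}\lambda\to0$, and that the integral of $\lambda$ over the part $\{d\geq1\}$ of the graph is bounded.

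*Proof.* Near a slit, since $F$ is even about $0$ and $\pi$,
$$\frac{\omega_m}{d\vartheta}=F+\varepsilon\sum_i r_i\Big(\frac1{\vartheta-\vartheta_i}-\frac1{\vartheta+\vartheta_i}-\frac1{\vartheta+\vartheta_i-2\pi}\Big)+O(\varepsilon).\tag{4.2}$$
In the coordinate $Y$ given by $\vartheta=\vartheta_v+\varepsilon m^{-\beta(v)}Y$, the form $\omega_m/\varepsilon$ thus tends to $F_v\,dY$.

A root with $e$ children gives $e$ zeros in the $z$-plane, and any other node with $e$ children gives $e-1$. The total is the number of poles, so these are all the zeros of $R$. None is on a slit, because no $F_v$ has a real zero. Take small disks around the limit zeros of the $F_v$, each at its own scale, and around those of $Q$. By regularity and Lemma 4.1, they satisfy (2).

Near a zero of $q$, a primitive of $\omega$ behaves at worst like $(\zeta/m)^{1/3}$. By (3.1), this remains uniformly true when a leaf approaches an endpoint. This gives the second term of $\lambda$. The polar terms of (4.2) give the first.

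Near a pole $i$, we have $|d\zeta/d\vartheta|=m^{1-\beta(i\wedge*)+o(1)}$. If $i$ is the leaf, we have instead $|d\zeta/d\vartheta|=m^{1+o(1)}|\vartheta-\vartheta_i|$. In both cases, (2.2) shows that flat distance $1$ from $i$ corresponds to $|\vartheta-\vartheta_i|=m^{-\beta(i)+o(1)}$. On the other hand, (4.2) gives
$$h_m=h+\varepsilon\sum_i r_i\log|\vartheta-\vartheta_i|+o(1).$$
So $h_m$ tends to $H(i)$ at distance $1$ from $i$, and to $H(*)$ at a monotone leaf.

As $h_m$ is monotone between poles, the sliding vertices are well defined and correctly ordered. Consecutive special points of a slit have distinct limit heights. By (3), which holds before the sliding vertices are added, their distances tend to infinity. This proves (1).

On the tree, $x_m\to x$ away from the open slits. To integrate up to the leaf of such a slit, move the path onto the slit. There $\omega_m$ is real, and going around a pole contributes $O(\varepsilon)$. Hence
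$$x_m(l_j)\to x(l_j)+\big(H(*)-h(l_j)\big)\operatorname{Re}\nu(n_j,n_{j+1}).$$
This point lies in the plane (b) and satisfies $\kappa_j=c_j$. If $\delta=0$, it also has the same $n_j$-component as $A_j$, so it is $A_j$. Along the slit, Lemma 1.1 converts the increments of $\eta$ into the sides of $P_j'$. This proves (4). ∎

## Chapter 5. The Gauss map

Below, $L$ is a large constant independent of $m$ and $t$.

### 5.1 A spherical polygon

We assign a great circle to each arc of the graph.

- A part of a slit corresponding to a side of direction $u$ receives $u^\perp$.
- An edge between $S_i$ and $S_j$ receives $(n_i-n_j)^\perp$.
- As an exception, between a monotone leaf $l_j$ and its switch point we keep the circle $u^\perp$ of the side containing $A_j$. This circle also separates $n_j$ from $n_{j+1}$.

The circles along the base of $S_j$ avoid $\pm n_j$. In the coordinate $W=-i\log g_{n_j}$, they lift to graphs of smooth periodic functions of the longitude $\operatorname{Re}W$. We follow these graphs in the direction of increasing longitude.

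At each junction other than a sliding vertex or a monotone leaf, we must choose between two antipodal crossing points.

- At an extremal vertex, choose the point where the corner is convex.
- At an inner vertex of the tree, choose the point where the three Voronoi regions of the normals have the same cyclic order as the cells. The three angles add up to $2\pi$.
- At a nonmonotone leaf of an open slit, choose the point where $u^\perp$ passes from the Voronoi region of $n_j$ to that of $n_{j+1}$. The two angles add up to $\pi$.
- At a switch point, choose either point.
- At an endpoint of a slit other than the leaf, and at a closed slit, the base ends on the great circle of the adjacent unbounded side, which is a meridian. This choice will be made in §5.3.

Choose the numbers of turns so that, in each cell, the longitude of each junction is $\operatorname{Re}\zeta+O(1)$. An edge of the tree receives the same spherical arc in its two cells. These choices do not depend on $t$.

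Let $\Omega_j$ be the region of the $W$-plane above the resulting curve. Glue the $\Omega_j$ along the tree. Along the edge at a monotone leaf, the gluing stops at a point that moves continuously with the unzipping.

It remains to describe the curve near a sliding vertex, where it passes from a graph $y_1$ to a graph $y_2$. These graphs cross transversally at intervals of $\pi$. Let $\phi$ be the value of $\operatorname{Re}\zeta$ at the vertex. Let $\phi_0$ be the nearest crossing that has $y_1<y_2$ on its left. Pass from $y_1$ to $y_2$ at $\phi_0$, and make an *incision* in $\Omega_j$ along $\max(y_1,y_2)$ from $\phi_0$ to $\phi$.

If $|\phi-\phi_0|=\pi$, the incision cuts off a lune, which we discard. The two possible values of $\phi_0$ then give the same domain. There are three configurations:

- for $\phi=\phi_0$, a reflex corner;
- for $0<|\phi-\phi_0|<\pi$, a convex corner and the tip of an incision;
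- for $|\phi-\phi_0|=\pi$, a convex corner.

We obtain a disk $\Sigma_0$ with a holomorphic map $N_0=g_{n_j}^{-1}(e^{iW})$ to the sphere. Away from the corners, its only critical points are the monotone leaves and the tips of incisions. They are simple.

Identify the base of $S_j$ with the lower boundary of $\Omega_j$, ignoring incisions, by a uniformly bi-Lipschitz map of bounded displacement that is compatible with the gluings. Interpolate between this map and $W=\zeta$ in a band of bounded width along $\partial S_j$. This gives a uniformly bi-Lipschitz identification of $M$ with $\Sigma_0$, outside *holes* of bounded size around the sliding vertices. It is conformal outside the bands.

### 5.2 Adding the critical points

Let $\Delta$ be one of the disks of Proposition 4.2, of radius $\rho$, and let $S_j$ be a cell that it meets. If $\Delta$ is centred on the edge between $S_j$ and $S_i$, let $\gamma$ be a Möbius coordinate with a zero at $n_j$ and a pole at $n_i$. Otherwise let $\gamma=g_{n_j}$.

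On $2\Delta$ and in $S_j$ we have $\gamma\circ N_0=e^{i\xi}$, where $\xi$ is a conformal coordinate and $\xi-\zeta$ is bounded. We regard $\Delta$ as a round $\xi$-disk. On it put
$$\chi(\xi)=\pm\prod_a\frac{\xi-a}{i\rho},$$
where $a$ runs over the flat coordinates of the zeros of $Q_m$ in $\Delta$. If $\Delta$ is centred on $\partial M$, we measure $\xi$ and $\zeta$ from that side and include the mirror zeros. Then $\chi$ is real on $\partial M$, and we choose it positive below the zeros.

Join the top of $\Delta$ to $e_j$ by a vertical path that goes around the circles $\partial(2\Delta')$ of the other disks. Extend $\chi$ to the complement of $\Delta$, continuously in $t$, so that:

- $|\chi|$ is bounded above and below, $|\nabla\log\chi|\le C/L$, and $\chi$ is real on $\partial M$;
- $\chi=1$ outside the $L$-neighbourhood of $\Delta$ and of the path. If $\Delta$ is centred on $\partial M$, we allow the constant $-1$ between the path and the side.

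To obtain this extension, cut off a branch of $\log\chi$ across the collar of $\partial\Delta$, and let the argument unwind across the path.

Now replace $\gamma\circ N_0$ by $\chi e^{i\xi}$, and do this for each disk in turn. For large $L$, the map $\xi\mapsto\xi-i\log\chi$ is close to the identity in Lipschitz norm outside $\Delta$. So it does no harm if several paths overlap.

The final map $N$ is quasiregular with uniformly bounded dilatation, and it sends each boundary arc into the same great circle as before. Its new critical points are the roots of $i\chi+\chi'$. By Rouché's theorem they can be matched, with multiplicities, to the zeros of $Q_m$ in $\Delta$, at bounded distance.

Let $\Sigma$ be $\Sigma_0$ with the complex structure pulled back by $N$. Uniformize it by the upper half-plane, with a coordinate $Z$ normalized at the same three points as $z$. Near $e_j$, the map $-i\log(g_{n_j}\circ N)$ is a homeomorphism onto the top of a half-strip. So $g_{n_j}\circ N$ is a multiple of $w^{\alpha_j}$ in a local coordinate, and $\alpha_j\to\infty$ with $m$.

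### 5.3 The minimal disk

Let $Q^*$ be the real rational quadratic differential in $Z$ with the same leading coefficient as $Q_m$ and the following divisor:

- zeros at the critical points of $N$ and their conjugates, with the same multiplicities;
- double poles at the ends;
- simple poles at the vertices, except at sliding vertices that have no incision tip.

This is the divisor of $Q_m$, moved by a bounded distance, with a zero and a pole added for each incision tip. It therefore has degree $-4$, and $Q^*$ exists. Define $X$ from $(N,Q^*)$ by (1.1), normalized like $x_m$.

By Chapter 1, $X$ is an immersion up to the boundary away from the vertices. Its sides are parallel to those of $P$, and its ends are helicoidal. At each vertex $0<e+2-\alpha<2$, so the vertex is finite and has angle less than $2\pi$.

Near an end, the sense in which an unbounded side is traversed depends only on the sign of $Q^*$ there, which is that of $Q_m$, and on the meridian followed by $N$. Changing the last choice of §5.1 replaces this meridian by the opposite one, and reverses the sense. We make these choices so that the corresponding unbounded sides are oriented as in $P$.

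Let $\Pi_m(t)$ be the boundary of $X$, regarded as a point of the vector space containing $\mathcal P_D$. For the moment its side lengths may be negative.

**Lemma 5.1.** *For fixed $m$, the map $\Pi_m$ is continuous on $\mathcal B$.*

*Proof.* Let $t_n\to t$. Remove from the double of $\Sigma(t)$ the finitely many ends, vertices and critical points. Every compact subset of the rest embeds in the double of $\Sigma(t_n)$, with dilatation tending to $1$ and with convergence of the maps $N$. This includes the case where a lune is being cut off.

The coordinates $Z$ are injective and normalized, so they form a normal family. Every limit is conformal and injective off a finite set, hence is the coordinate $Z$ of $\Sigma(t)$.

The zeros and poles of $Q^*$ are enclosed by small circles around the removed points, so they converge. When an incision tip disappears, its zero and its pole cancel in the limit. Thus $\Phi$ converges along compact paths joining the sides. The lines carrying the sides converge, and so do their intersections. ∎

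## Chapter 6. Positions of the sides

### 6.1 The distortion of the conformal structure

We use three standard facts [LV]. Normalized $K$-quasiconformal maps of the plane form a compact, uniformly quasisymmetric family. A limit of such maps is conformal if their Beltrami coefficients tend to $0$ in measure. Finally, a $K$-quasiconformal embedding of $\{1<|w|<4\}$ agrees on $\{2<|w|<4\}$ with a $K'$-quasiconformal embedding of $\{|w|<4\}$ in the sphere, where $K'$ depends only on $K$.

By the last fact, the identification of $M$ with $\Sigma$, once doubled, extends over the slightly enlarged holes. We get a uniformly quasiconformal map $Z=f(z)$ fixing $0,1,\infty$.

This map is conformal outside a set $E$ contained in the $2L$-neighbourhood of a bounded number of segments, rays and circular arcs. Each cell is isometrically embedded in the double of $M$. Hence the part of $E$ in any flat ball of radius $\ell\ge1$ has flat area at most $C\ell$.

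**Lemma 6.1.** *As $m\to\infty$, $f$ tends to the identity. Let $z$ stay in a compact set avoiding the ends, and let $z'$ stay bounded. Then*
$$\frac{f(z)-f(z')}{z-z'}$$
*tends to $1$ if the flat distance from $z$ to $z'$ tends to infinity. Its modulus is bounded above and below if this distance is at least $1$.*

*Proof.* By (3.1), on a Euclidean disk $B(z,\rho_0)$ of fixed small radius, the density of flat area is comparable to $m^2|w-a|^2/|w-a'|$ for some points $a,a'$ at bounded distance.

For $\rho\le\rho_0$, let $\ell(\rho)^2$ be the flat area of $B(z,\rho)$. The form of the density shows that $\ell(\rho)$ is comparable to the flat distance from $z$ to any point of $\partial B(z,\rho)$. It also gives
$$\ell(\rho)/\ell(\rho')\ge C^{-1}(\rho/\rho')^{1/2}\qquad(\rho'\le\rho).$$

In $B(z,\rho)\setminus B(a,\rho\ell^{-1/4})$, the density is at least $C^{-1}\ell^{3/2}\rho^{-2}$. So for $\ell\geq1$ the Euclidean area satisfies
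$$|E\cap B(z,\rho)|\le C\rho^2\,\ell(\rho)^{-1/2}.\tag{6.1}$$
In particular $f\to\mathrm{id}$.

Put $u(w)=\log\frac{f(w)-f(z)}{w-z}$. By Stokes' formula, the mean values of $u$ on the two circles bounding $\{\rho/2<|w-z|<\rho\}$ differ by $\frac1\pi\int\bar\partial u/(w-z)$, the integral being over this annulus. There $\int|\bar\partial u|^2\le C$, by quasisymmetry. By (6.1) and the Cauchy–Schwarz inequality, the difference is at most $C\ell(\rho)^{-1/4}$.

Sum over dyadic radii from $\rho=|z-z'|$ to $\rho_0$. The mean of $u$ on $\partial B(z,\rho)$ is then $O(\ell(\rho)^{-1/4})+o(1)$. If $\ell(\rho)\to\infty$, the maps $f$ rescaled to this disk converge to similarities by (6.1), so the oscillation of $u$ on the circle tends to $0$. This proves the first assertion. The second follows from the bound on the mean and from quasisymmetry. ∎

Compare $Q^*$ and $Q_m$ factor by factor, as rational functions. The lemma gives
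$$Q^*(f(z))/Q_m(z)\to1\tag{6.2}$$
when the flat distance from $z$ to the special points and to the zeros tends to infinity. The quotient is bounded where $d\geq L$, outside the disks $\frac12\Delta$.

### 6.2 The fundamental estimate

**Proposition 6.2.** *On the part of the graph where $d\ge L$, $X\circ f-x_m\to0$ uniformly. Consequently $\Pi_m(P',s)-P'\to0$ uniformly on $\{\delta=0\}$.*

*Proof.* *Step 1: an upper bound.* Consider a unit ball at bounded distance from the graph, on which $d\ge L$. We claim that the oscillation of $X\circ f$ on it is at most $C\lambda$.

Outside the disks $\frac12\Delta$, the map $N$ is locally uniformly bi-Lipschitz there, from the flat metric to the spherical metric. By Koebe's theorem and Lemma 6.1, $|dN/dZ|\asymp|d\zeta/dz|$. Near $\partial M$ we first extend $N$ by reflection. Since $|\Phi|\asymp|Q^*|/|dN|$, the claim follows from the bound on $Q^*/Q_m$ and Proposition 4.2(3).

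Inside a disk $\Delta$, Lemma 1.1 gives
$$\Phi=\big(\nu\chi+\nu_+\chi^2e^{i\xi}+\nu_-e^{-i\xi}\big)\,U\,d\xi,\qquad U=\frac{Q^*/d\xi^2}{\chi-i\chi'} .$$
The function $U$ is holomorphic. It is $O(\lambda)$ on $\partial(\frac34\Delta)$, by the same estimates, and $\lambda$ is comparable to a constant on $\Delta$. The maximum principle proves the claim.

*Step 2: averaging.* Fix $\theta>0$ small and $T$ large. Choose $K_m\to\infty$ with $K_m\sup\lambda\to0$. Divide the graph into arcs of length between $T$ and $2T$. Call an arc *good* if $d\ge K_m$ on it, and if it stays at distance at least $\theta\rho$ from the zeros in each disk $\Delta$ of radius $\rho$.

By Step 1, the other arcs, with detours of radius $L$ around the special points, contribute at most $C\theta+o(1)$ to both $X\circ f$ and $x_m$.

Around a good arc, take a flat ball whose radius tends slowly to infinity. On it write $\gamma\circ N=e^{i\xi^*}$, where $\gamma$ is the coordinate of Lemma 1.1 for the pair of points defining $\nu$ on the arc. On a slit, extend by reflection. Then $\xi^*$ is holomorphic in $Z$, and $\xi^*\circ f-\zeta$ is bounded by a constant $C_\theta$, up to an additive real constant.

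Lemma 6.1 and Cauchy's estimates give $d\xi^*/dZ=(1+o(1))\,d\zeta/dz$. By (6.2), $Q^*/(d\xi^*)^2=(1+o(1))\,\omega_m/d\zeta$, and the right side is constant near the arc up to a factor $1+o(1)$.

The terms $e^{\pm i\xi^*}d\xi^*$ of Lemma 1.1 have bounded primitives along the arc. Hence, on a good arc,
$$\Big|\int\Phi-\nu\int\omega_m\Big|\le\big(C_\theta+o(1)\big)\sup\lambda .$$
Since $\int\lambda$ is bounded, the sum of these suprema over all good arcs is at most $C/T$. The total error is thus at most $C\theta+C_\theta/T+o(1)$. Let $m\to\infty$, then $T\to\infty$, and then $\theta\to0$.

*Step 3: the vertices.* The two boundary points at distance $2L$ from a vertex have images at distance $o(1)$, by Step 1. These images lie on two lines of fixed distinct directions through the image of the vertex. So they are within $o(1)$ of it. We conclude by Proposition 4.2(4). ∎

### 6.3 Proof of the theorem

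For $0\le\tau\le1$, consider the continuous map on $\mathcal B$
$$(P',s)\longmapsto\Big((1-\tau)\,\Pi_m(P',s)+\tau P'-P,\ \ \delta(P',s)\Big).$$
It does not vanish on the faces $s_j=\pm s_j^0$, by Lemma 4.1. For large $m$ it does not vanish when $P'\in\partial\mathcal U$, by Proposition 6.2. For $\tau=1$ it has degree $\pm1$, again by Lemma 4.1. Therefore, for every large $m$, there is $t\in\mathcal B$ with $\delta(t)=0$ and $\Pi_m(t)=P$.

For this $t$, the vertices and the lines of $X$ are those of $P$. Each side is traversed monotonically, because $X$ is an immersion along it. A ray containing a mark has the right orientation, since the image of the leaf is close to $A_j$. The other unbounded sides have the right orientation by §5.3.

Thus $X$ is a solution for $P$. The angles $\alpha_j\pi$ of its ends tend to infinity with $m$, so we obtain infinitely many noncongruent solutions. The only skew polygons we have excluded are those on the hyperplanes of §3.4, for $k=2$. ∎

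The corollary follows. Indeed, if $P_j$ is a line of direction $u_j$, then $n_j\times n_{j+1}$ is parallel to $u_j$. So (G1) implies (G2), while (G3) is empty.
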